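# Pulse-Driven Chosen Cipher Attacks on the Whole Key of a Spatiotemporally Chaotic Cryptosystem

Claude

*Autonomous unpublished manuscript*

## Abstract

A one-way coupled map lattice (OCML) followed by INT and MOD operations is the prototype of a family of chaotic ciphers. The differential-like attack of Zhou et al. extracts one parameter from a simplified version of it, and their estimate for finding all four parameters is $2^{80}$ iterations. We give two attacks on the whole key, both proved for every key. With real-valued driving and exact arithmetic, any number of parameters can be recovered in polynomial time from the last bit of the key stream words. For the standard system, with 32-bit ciphers and double-precision rounding, fewer than $2^{22}$ chosen words give a list of fewer than $2^{34}$ keys that contains the secret key bit for bit. Both attacks empty the lattice with zeros and then send isolated pulses through it.

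## 1. Introduction

Chaos synchronization [1] has led to many ciphers, and the weakness of the low-dimensional ones prompted designs based on spatiotemporal chaos. Wang et al. [2] combined an OCML with INT and MOD operations, which hide the leading bits of the last lattice site. Tang et al. [3] took the nonlinear parameters of this lattice as the key. That prototype is the subject of this paper.

For four parameters, the error function attack [4] costs about $10^{36}$ iterations [3]. The constant-driving attack of Hu et al. [5] must guess the hidden bits once per parameter, at an estimated cost of $2^{m(\mu-\upsilon)}=2^{80}$ [6]. This is the best figure for the whole key that we know of. Zhou et al. [6] obtained a much faster attack by locating a "silent position", where a small change of the driving leaves the key stream unchanged. The abstract of the later article [7] describes the same method. The attack in [6] has three limitations:

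- Only one parameter, in one term of one equation, is secret.
- Its perturbation $2^{-36}$ is about 45 times smaller than any change a 32-bit cipher can produce at the operating point.
- Its success is supported by experiment, without an analysis of rounding.

We prove two results. Theorem 1 keeps the real-valued driving of [6] and replaces the exponential cost in the number of parameters by a polynomial one. Theorem 2 removes all three limitations for the standard system and lowers the search from $2^{80}$ to $2^{34}$.

The use of silent positions comes from [6]. The weakness of the prototype under small driving was noted in [3], and zero ciphers were used against a different system in [8]. We also borrow identification through a binary sensor [9], recovery of a rational function from a Hankel matrix [10], layer peeling [11], and the usual model of rounding [12]. All numbers below are derived bounds, and no experiment is reported.

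Section 2 describes the cryptosystem and its response to a pulse. Sections 3 and 4 present the two attacks, and Section 5 concludes.

## 2. The OCML cryptosystem and its pulse response

Put $q(y)=y(1-y)$ and $\delta=1-\varepsilon$. The receiver is

$$y_{n+1}(j)=\delta r_j\,q(y_n(j))+\varepsilon r_j\,q(y_n(j-1)),\qquad j=1,\dots,N, \tag{1}$$

$$y_n(0)=S_n/2^{\upsilon},\qquad K_n=\operatorname{int}(2^{\mu}y_n(N))\bmod 2^{\upsilon}. \tag{2}$$

Here $r_j=3.75+b_j/4$ for $j\le m$, where $b_j\in(0,1)$ is secret, and $r_j=4$ for $j>m$. The standard values are $\varepsilon=0.99$, $\mu=52$, $\upsilon=32$, $m=4$ and $N=25$. The plaintext is $(S_n-K_n)\bmod 2^\upsilon$, so an intruder who chooses the cipher $S_n$ learns $K_n$.

Write $a_j=\varepsilon r_j$, $\lambda_j=\delta r_j$ and $Y_n(j)=y_{n+j}(j)$. Then

$$Y_n(j)=\lambda_jq(Y_{n-1}(j))+a_jq(Y_n(j-1)). \tag{3}$$

Suppose that $\ell$ zeros are sent before time 0. Let $\lambda_j\le\lambda$, $a_j\le A$ and $\lambda/\rho+A/\Lambda\le1$, with $\rho<1\le\Lambda$. Since $q(y)\le y$, induction on $n$ and $j$ gives, from any initial state in $[0,1]^N$,

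$$Y_{-1}(j)\le\rho^{\ell}\Lambda^j. \tag{4}$$

In an empty lattice, a pulse with $w=q(y_0(0))$ produces the front $y_j=Y_0(j)$ given by

$$y_j=a_js_{j-1},\qquad s_0=w,\qquad s_j=q(y_j). \tag{5}$$

Its last value determines $K_N$.

## 3. Chosen cipher attack with real-valued driving

In this section the arithmetic is exact. As in [6], the intruder chooses the equivalent driving $q(y_n(0))\in[0,1/4]$ freely.

**Theorem 1.** *Fix a rational $\varepsilon\in(3/4,1)$, and let $m\le N$, $\mu\ge3$ and $\upsilon\ge1$. For every key, a deterministic attack finds all $r_j$ to within $2^{-p}$, using only the last bit of each $K_n$. The number of driving values, their bit length and the running time are polynomial in $N+\mu+p$.*

*Proof.* Call a quantity *moderate* if it is bounded by $2^{\mathrm{poly}(N,\mu)}$.

**Measuring at a threshold.** Let $F(w)=y_N$ and $\theta=2^{-\mu}$. We have $a_j>45/16$. As $w$ grows from 0 until $y_N=1/4$, it follows that $y_1<\dots<y_N$, that $F'\ge1$, and that $F(w)/w$ decreases. Let $w_*\ge\theta4^{-N}$ solve $F(w_*)=\theta$ in this range.

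The last key stream bit is 0 for outputs below $\theta$ and 1 for outputs in $[\theta,2\theta)$. Start at $w=\theta4^{-N}/2$ and multiply $w$ by $3/2$ until this bit becomes 1. At that point $F\le 3\theta/2$, so $w_*$ is bracketed, and bisection finds it to any accuracy.

Now add an earlier pulse of size $\xi$ at time $-k$, where $1\le k<2N$. Denote the output $Y_0(N)$ by $\Phi_k(w,\xi)$ and put

$$h_0=1,\qquad h_k=\partial_\xi\Phi_k(w_*,0)/F'(w_*).$$

The function $\Phi_k$ involves at most $3N$ quadratic steps on the unit cube. Its first and second derivatives, including those with respect to the initial state, are therefore moderate. For small $\xi$, the same search finds the shifted threshold $w(\xi)$.

Carry out the searches to accuracy $\xi^2$, and precede each trial by enough zeros to make Eq. (4) smaller than $\xi^2$. By Taylor's formula, $(w_*-w(\xi))/\xi$ equals $h_k$ up to a moderate multiple of $\xi$. So $w_*,h_1,\dots,h_{2N-1}$ can be measured to polynomially many bits at polynomial cost.

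**The generating function.** Evaluate the front at $w_*$, and put

$$D_j(T)=\prod_{l\le j}(1-\lambda_lT),\qquad d_j=\prod_{1\le l<j}(1-2y_l)^{-1},\qquad c_j=d_{j+1}-d_j>0.$$

Linearizing Eq. (3) at zero shows that the earlier pulse leaves

$$Y_{-1}(j)=\xi\,a_1\cdots a_j\,[T^{k-1}]D_j^{-1}+O(\xi^2).$$

This enters $Y_0(j)$ with the factor $\lambda_j$, while $dy_j/dw=a_1\cdots a_j/d_j$. Hence

$$H(T):=\sum_{k\ge0}h_kT^k=1+\sum_{j=1}^N\frac{d_j\lambda_jT}{D_j}=\frac{d_N}{D_N}-\sum_{j<N}\frac{c_j}{D_j}. \tag{6}$$

The last step uses $\lambda_jT/D_j=1/D_j-1/D_{j-1}$ and $d_1=1$.

Thus $H=U/D_N$ with $\deg U<N$. Since $|1-\lambda_l/\lambda_i|\le1/15$ and $\sum c_j=d_N-1$, we have $U(1/\lambda_i)\ge1$ for every $i$. For distinct $\lambda_i$, partial fractions and the Vandermonde determinant give

$$\left|\det(h_{i+j})_{0\le i,j<N}\right|=\prod_i\lambda_i^{N-1}U(1/\lambda_i)\ge(3.75\,\delta)^{N(N-1)}. \tag{7}$$

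By continuity, this also holds when some $\lambda_i$ coincide.

The linear equations $[T^k](HD_N)=0$, for $N\le k<2N$, therefore determine $D_N$. Their matrix has a moderate inverse by Cramer's rule. Multiplication then gives $U$, and long division gives the first $N$ coefficients of $H$ in powers of $1/T$.

**Peeling the sites in order.** Define $H_1=H$ and $H_{j+1}=(1-\lambda_jT)H_j+c_j$. By Eq. (6),

$$H_j=D_{j-1}\Big(\frac{d_N}{D_N}-\sum_{j\le i<N}\frac{c_i}{D_i}\Big)=\sum_{n\ge1}H_{j,n}T^{-n}.$$

For $j<N$, only the term $i=j$ contributes to $H_{j,1}$. Using $c_j=2y_jd_j/(1-2y_j)$ and $y_j/\lambda_j=\varepsilon s_{j-1}/\delta$, we obtain

$$H_{j,1}=\frac{c_j}{\lambda_j}=\frac{2\varepsilon d_js_{j-1}}{\delta(1-2y_j)},\qquad H_{j+1,n}=H_{j,n}-\lambda_jH_{j,n+1}. \tag{8}$$

Start from $d_1=1$ and $s_0=w_*$. The first relation gives $y_j$, and hence $a_j=y_j/s_{j-1}$, $\lambda_j$, $s_j$ and $d_{j+1}$. The second passes to the next site. Finally, $a_N=\theta/s_{N-1}$.

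After the linear system, the calculation has $O(N^2)$ arithmetic operations. All operands are moderate, and so are the reciprocals of all divisors, because $s_j\ge w_*$, $d_j\ge1$, $1-2y_j\ge1/2$ and $\lambda_j\ge3.75\delta$. Each operation magnifies errors by a moderate factor, so the total magnification is moderate. A working precision of $p+\mathrm{poly}(N,\mu)$ bits therefore suffices. ∎

## 4. Chosen cipher attack in double precision

Theorem 1 needs long driving words. We now take the standard parameters and allow only 32-bit words.

The receiver uses IEEE double precision with rounding to nearest. Operations are rounded separately, in any fixed public order, so each term of Eq. (1) undergoes at most four roundings. We assume that the states stay in $[0,1]$, as they must in a working implementation. The key acts only through the stored numbers $r_1,\dots,r_4\in[3.75,4]$, whose spacing is $2^{-51}$.

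**Theorem 2.** *For every key and every initial state, a deterministic adaptive attack with fewer than $2^{22}$ chosen words produces a list of fewer than $2^{34}$ keys containing $(r_1,r_2,r_3,r_4)$ exactly. The work is dominated by generating the list, at a few arithmetic operations per entry.*

The rest of this section proves the theorem. Put $\gamma=4.1\cdot2^{-53}<4.56\cdot10^{-16}$. The intruder calculates with 128 bits. These rounding errors, and the error in the stored $\varepsilon$, lie well within the margins of the decimal bounds below.

### 4.1. Probes

A *probe* consists of 47 zeros followed by a word $0<S\le2^{31}$. Its answer $K(S)$ arrives 25 steps later, during the zeros of the next probe. We identify $S$ with $w=q(S/2^{32})$. Consecutive values of $w$ differ by at most $2^{-32}$, and by at least $0.376\cdot2^{-32}$ when $w\le0.2146$.

Eq. (4) holds for the rounded system with $\lambda=0.0401$, $A=3.97$, $\rho=1/16$ and $\Lambda=12$, with room left for underflow. It gives $Y_{-1}(j)<2^{-98}$. The computed front $\hat y_j$ stays in $[2^{-32},0.991]$, so the first term of Eq. (3) disappears in the rounded addition. Therefore

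$$\hat y_j=a_jq(\hat y_{j-1})(1+\alpha_j),\qquad |\alpha_j|,\ \left|(1+\alpha_j)^{-1}-1\right|\le\gamma. \tag{9}$$

Anyone who knows $r_1,\dots,r_j$ can reproduce $\hat y_j$ exactly. The number $2^{-52}K(S)$ is the truncated $\hat y_{25}$ modulo $2^{-20}$.

Write $z=y_4=P(w)$ for the exact map through the four secret sites, where $3.7125\le a_j\le3.96$. Each site has Lipschitz constant below 4, which gives $|\hat y_4-P(w)|\le85\gamma$. Differentiating Eq. (5) twice gives $|P''|<5\cdot10^4$.

### 4.2. Four mirror branches

Let $\psi_a(y)=\frac12+\sqrt{\frac14-y/a}$, and put $B_4(z)=z$ and $B_j=\psi_{a_{j+1}}(B_{j+1})$.

For $i=1,\dots,4$, *branch* $i$ is the inverse branch of $P$ on which $y_j<1/2$ for $j<i$ and $y_j=B_j(z)$ for $j\ge i$. At the same $z$, branches $i$ and $i+1$ have $y_i=B_i$ and $y_i=1-B_i$ respectively. With superscripts denoting branches, Eq. (5) gives

$$\frac1{a_i}=s_{i-1}^{(i)}+s_{i-1}^{(i+1)}\quad(i=1,2,3),\qquad a_4=\frac{z}{s_3^{(4)}}. \tag{10}$$

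The right side for $a_i$ involves only the values of $w$ and $a_1,\dots,a_{i-1}$. One point on each branch, all at a known level $z$, therefore determines the key.

For $|z-1/2|\le0.0025$, monotonicity of $\psi$ in both arguments gives, for every key,

$$B_3\in[0.83859,0.85266],\quad B_2\in[0.64257,0.69554],\quad B_1\in[0.75029,0.79621].$$

Table 1 follows in the same way, using $|P'|=a_1a_2a_3a_4\prod_{j\le3}|1-2y_j|$. The sign of $P'$ is $(-1)^i$. The last column is the length of the $w$-range divided by $0.0024/M_i$, rounded up.

**Table 1.** Bounds for $|z-1/2|\le0.0025$, with $L_i\le|P'|\le M_i$.

| $i$ | $w$ | $y_1$ | $y_2$ | $L_i$ | $M_i$ | Cells |
|---|---|---|---|---|---|---|
| 1 | [0.1894, 0.2145] | $B_1$ | $B_2$ | 18.3 | 40.2 | 421 |
| 2 | [0.0514, 0.0673] | $1-B_1$ | $B_2$ | 18.3 | 40.2 | 267 |
| 3 | [0.0211, 0.0291] | [0.0839, 0.1080] | $1-B_2$ | 28.7 | 56.5 | 189 |
| 4 | [0.00249, 0.00335] | [0.00987, 0.01243] | [0.0387, 0.0456] | 113 | 157 | 57 |

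### 4.3. A wide silent window

The 21 public sites apply $g(y)=3.96\,q(y)$. The orbit of $1/2$ under $g$ is

$$0.99,\quad 0.039204,\quad 0.1491615\ldots,\quad 0.5025729\ldots,$$

so it almost closes after four steps. We show that, as a result, the public sites do not amplify differences near $z=1/2$.

Put $R(t)=g^4(\frac12+t)-\frac12$, an even function. For $0\le t\le0.0081$, the three intermediate iterates lie in $[0.98974,0.99]$, $[0.0392,0.04022]$ and $[0.1491,0.1529]$. The chain rule gives $307t\le R'(t)\le312t$, and so

$$0.002572+153.5t^2\le R(t)\le0.002573+156t^2.$$

For $|t|\le0.0025$, the iterates $t_i=R^i(t)$, $i=1,\dots,5$, multiplied by $10^3$, then lie in

$$[2.57,3.55],\quad[3.58,4.54],\quad[4.53,5.79],\quad[5.72,7.81],\quad[7.59,12.1].$$

Let $G_n(t)=g^{4n+1}(\frac12+t)$, which is also even. For $n\le5$, the quotient $-G_n'(t)/t$ lies between $7.92\prod_{i\le n}307t_i$ and $7.92\prod_{i\le n}312t_i$. Hence, for $0\le t\le0.0025$,

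$$39t\le-G_5'(t)\le207t,\qquad 6.8t\le-G_2'(t)\le12.5t. \tag{11}$$

Rounding in a block of four sites changes the next $t_i$ by at most

$$(0.99\cdot39.4+0.041\cdot10.2+0.153\cdot2.78+0.52)\gamma<41\gamma.$$

The last site and INT add less than $1.5\gamma$ to the output. The error in evaluating $G_5$ is thus at most

$$41\gamma\cdot7.92\cdot0.0121\,(1+2.44+4.41+6.24+6.91)+1.5\gamma<85\gamma.$$

For $G_2$ it is at most $41\gamma\cdot7.92\cdot0.00454\cdot2.11+1.5\gamma<4.7\gamma$.

The error $85\gamma$ from the secret sites is multiplied by $|G_5'|<0.52$. So a probe on any of the four branches with $t=P(w)-\frac12$ and $|t|\le0.0025$ satisfies

$$2^{-52}K(S)\equiv G_5(t)+e\pmod{2^{-20}},\qquad |e|\le E:=6\cdot10^{-14}. \tag{12}$$

### 4.4. Locating the windows

Call $S$ *rising* if the residue of $K(S+1)-K(S)$ in $[-2^{31},2^{31})$ is positive.

Inside a window, one step in $S$ changes $t$ by between $1.6\cdot10^{-9}$ and $3.7\cdot10^{-8}$. By Eq. (11), the output changes by less than $2^{-21}$, so MOD does not alter the difference. For $|t|\ge3\cdot10^{-6}$, the exact change exceeds $2E$. Outside this small central zone, a word in the window is therefore rising exactly when it precedes the point $t=0$.

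Cover the $w$-range of branch $i$ by cells of length $0.0024/M_i$, with endpoints rounded to words. Call a cell a *candidate* if its left end is rising and its right end is not. Adjacent cells cannot both be candidates, so the four branches have at most 211, 134, 95 and 29 candidates.

The nearest grid points on either side of the central zone lie inside the window. The left one is rising and the right one is not, so some cell between them is a candidate. We call it the *true* candidate.

We do not need to recognize false candidates. All candidates are processed alike, and one is dropped if a step becomes undefined. The accuracy claims below concern the true ones.

Bisect the cell until a rising word $S_*$ is followed by a non-rising word. This takes at most 40 probes and gives $|t|\le3.1\cdot10^{-6}$ at $S_*$.

Next, take the words at distance $9\cdot10^{-5}/M_i$ in $w$ on both sides of $S_*$. By Table 1, they have

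$$3.7\cdot10^{-5}<|t|<9.4\cdot10^{-5}.$$

Between them, $0\le G_5(0)-G_5(t)\le103.5t^2<2^{-20}-2E$. So Eq. (12) gives this difference without ambiguity, to within $E$, and inverting $G_5$ gives a reading of $|t|$.

Put $\tau=3.5\cdot10^{-5}$. On each side of $S_*$, bisect for two adjacent words whose readings enclose $\tau$, and interpolate linearly in $w$. Each side takes at most 15 probes. The reading error is below $E/(39\cdot3.4\cdot10^{-5})<4.6\cdot10^{-11}$, and interpolation adds less than $10^{-15}$.

We thus obtain the solutions $w_i^\pm$ of $P(w)=z_\pm:=\frac12\pm\tau$ on branch $i$, with

$$\text{error}\le\eta/L_i,\qquad\eta=5\cdot10^{-11}. \tag{13}$$

Different candidates of one branch are separated by a whole cell, so their values of $w_i^+$ differ by more than $0.0022/M_i$.

### 4.5. Two windows determine the other two

Suppose that the true candidates of branches 2 and 3 have been guessed. There are at most $134\cdot95=12730$ guesses.

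Subtract the two instances of Eq. (10), with $i=2$, at the levels $z_\pm$. Writing $\bar w_i=(w_i^++w_i^-)/2$, we get

$$\kappa:=\frac{|w_3^+-w_3^-|}{|w_2^+-w_2^-|}=\frac{1-2a_1\bar w_2}{1-2a_1\bar w_3},\qquad \frac1{a_1}=2\bar w_3+\frac{2(\bar w_2-\bar w_3)}{1-\kappa}. \tag{14}$$

Table 1 gives $\kappa<0.76$ and $\bar w_2-\bar w_3\le0.0462$. The relative error of the measured $\kappa$ is at most

$$(\eta/\tau)(M_2/L_2+M_3/L_3)<6\cdot10^{-6}.$$

So Eq. (14) gives $1/a_1$, and with it $w_1^+=1/a_1-w_2^+$, to within $10^{-5}$. This is less than half the separation $0.0022/M_1$. The candidate of branch 1 nearest to this prediction is therefore the true one.

Now use Eq. (10) to compute accurate estimates $\tilde a_j$. By Eq. (13), the relative errors of $w_2^\pm$, $w_3^\pm$ and $w_4^\pm$ are at most $1.07\eta$, $1.66\eta$ and $3.56\eta$. On $(0,1/2)$ we have $0<d\ln q/d\ln y<1$, so $q$ does not magnify relative errors. The relative errors $\rho_j$ of $\tilde a_j$ therefore satisfy

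$$\rho_1\le3.96\cdot2\eta/18.3<0.44\eta,\qquad\rho_2\le2.1\eta.$$

To select the candidate of branch 4, let $s_\pm$ be the values of $s_2$ on branch 3 at $z_\pm$. They are below 0.23 and are now known with relative error $4.2\eta$. Since $z=a_3a_4s_2(1-a_3s_2)$,

$$\chi:=\frac{z_+s_-}{z_-s_+}=\frac{1-a_3s_+}{1-a_3s_-},\qquad s_2^{(4)}=\frac1{a_3}-s_+=\frac{\chi(s_--s_+)}{\chi-1}, \tag{15}$$

where $s_2^{(4)}$ is taken at $z_+$.

Here $s_->s_+$, so $\chi-1\ge4\tau$, and $s_2^{(4)}<0.044$. The errors in $s_--s_+$ and $\chi$ are below $10^{-10}$ and $4.3\cdot10^{-10}$. Eq. (15) thus gives $s_2^{(4)}$ to within $10^{-6}$. On branch 4 we have $ds_2/dw>12$, so $w_4^+$ is predicted to within $10^{-7}$. The nearest candidate is again the true one.

Eq. (10) now gives $\rho_3\le6.1\eta$ and $\rho_4\le12.2\eta$. Clip each $\tilde a_j$ to the key range, and let $\tilde P$ be the resulting map. For all $w$,

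$$|\tilde P(w)-P(w)|\le64\rho_1+16\rho_2+4\rho_3+\rho_4<5\cdot10^{-9}. \tag{16}$$

### 4.6. The last bits

To reach the precision of the machine, we let twelve public sites amplify the remaining error and the other nine read it.

Put $\psi=\psi_{3.96}$. The first four images of $[0.5,0.5025]$ under $\psi$ lie in

$$[0.8508,0.8518],\quad[0.6868,0.6875],\quad[0.7763,0.7768],\quad[0.7320,0.7324].$$

The product of $|g'|$ over these four intervals lies in $[16.5,16.7]$. All later images lie in the invariant interval $[0.74,0.756]$, where $1.9\le|g'|\le2.03$. By contraction towards the fixed point $1-1/3.96$, the twelfth image lies in $[0.7473,0.7476]$. On that image, $|(g^{12})'|\le4820$.

For $z\in[0.747,0.748]$ and every key, direct evaluation gives

$$B_j\in[0.712,0.762],\qquad k_j:=a_{j+1}(2B_j-1)\in[1.57,2.08]\qquad(j=1,2,3). \tag{17}$$

On all four branches we also have $|P'|\le3.96^4\cdot0.524<129$.

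Let $\zeta=\psi^{12}(0.501)$. On each branch $i$, probe the word nearest to the solution of $\tilde P(w)=\zeta$. It satisfies $|\tilde P(w)-\zeta|<1.51\cdot10^{-8}$.

Compare the actual value $\hat t=\hat y_{16}-\frac12$ with its prediction $g^{12}(\tilde P(w))-\frac12$. Rounding in the first 16 sites contributes less than $4^{16}\gamma/3<7\cdot10^{-7}$. By Eq. (16), the two values differ by less than $2.5\cdot10^{-5}$, and both lie in $[0.0009,0.0011]$. The output is therefore predicted to within

$$12.5\cdot0.0011\cdot2.5\cdot10^{-5}+4.7\gamma<2^{-21}.$$

This determines the bits removed by MOD. Inverting $G_2$ gives a value $\tilde t$ with $|\tilde t-\hat t|\le780\gamma$.

Set $\tilde z_i=\psi^{12}(\frac12+\tilde t)$. By Eq. (9), the error $e_j$ in this backward calculation obeys

$$e_j\le(e_{j+1}+\gamma\hat y_{j+1})/\min|g'|,$$

with the minimum taken over the corresponding interval above. Four steps reduce it below $50\gamma$. Eight more give

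$$|\tilde z_i-\hat y_4^{(i)}|\le\left(50/1.9^8+0.756/0.9\right)\gamma<1.14\gamma. \tag{18}$$

Continue backwards through the secret sites. By Eq. (17), $e_j\le(e_{j+1}+0.762\gamma)/1.57$, which keeps the error below $1.34\gamma$. Hence, for $i\le3$,

$$\left|\hat y_i^{(i)}+\hat y_i^{(i+1)}-\big(1+B_i(\tilde z_i)-B_i(\tilde z_{i+1})\big)\right|\le2.68\gamma. \tag{19}$$

Let $\Sigma_i$ be the inner bracket evaluated with $\tilde a_j$ in place of $a_j$. We bound the effect of this replacement.

Relative changes of at most $\bar\rho=6.1\cdot10^{-10}$ in the parameters move each $B_j$ by at most $1.34\bar\rho$, by the same recursion. They move each $\ln k_j$ by at most $(1+2.68/0.424)\bar\rho<7.4\bar\rho$. The derivative $B_i'$ is a product of $n\le3$ factors $-1/k_j$, so it changes by at most $7.4n\bar\rho/1.57^n<6.1\bar\rho$. Since $|\tilde z_i-\tilde z_{i+1}|<4.1\cdot10^{-8}$, the replacement costs less than $0.34\gamma$.

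Combining this with Eqs. (9), (18) and (19), we obtain

$$r_i\approx\frac{\Sigma_i}{\varepsilon\big[q(\hat y_{i-1}^{(i)})+q(\hat y_{i-1}^{(i+1)})\big]}\quad(i\le3),\qquad r_4\approx\frac{\tilde z_4}{\varepsilon\,q(\hat y_3^{(4)})}. \tag{20}$$

The relative errors are below $4.1\gamma$ for $i\le3$ and below $2.6\gamma$ for $r_4$.

The denominator for $r_i$ is known exactly once $r_1,\dots,r_{i-1}$ are fixed. With spacing $2^{-51}$, Eq. (20) leaves at most 34 values for each of $r_1,r_2,r_3$ in turn, and at most 22 for $r_4$.

### 4.7. The procedure and its cost

*Step* 1: Test the 938 grid points of Table 1, and compute $w_i^\pm$ for each of the at most 469 candidates.

*Step* 2: For each pair of candidates from branches 2 and 3, select the other two by Eqs. (14) and (15). Compute $\tilde a_1,\dots,\tilde a_4$ from Eq. (10).

*Step* 3: For each pair, make the four probes of Section 4.6 and list the keys allowed by Eq. (20).

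The number of probes is at most

$$2\cdot938+70\cdot469+4\cdot12730=85626,$$

which takes $48\cdot85626+25<2^{22}$ words. The list has at most

$$12730\cdot34^3\cdot22<2^{34}$$

entries, and the true pair contributes the secret key. This proves Theorem 2. ∎

As in the last step of [6], the list is then sifted by trial decryption. Comparing one key with one recorded probe costs 25 site evaluations, and the true key always passes. We do not claim that it is the only key that passes every probe.

## 5. Conclusion

The whole key of the prototype is exposed by its response to isolated pulses. With real-valued driving, the cost is polynomial in the number of secret parameters and in the lattice size. With the standard parameters and real ciphers, 16 MiB of chosen data reduce every key to a search of size below $2^{34}$, with rounding included in the proof.

Theorem 2 depends on the standard parameters, in particular on the near return of the critical point at $4\varepsilon=3.96$. Theorem 1 does not. Both attacks need the zero driving, so neither proof applies to the modified system of [3], which shifts the driving into $[1/8,7/8]$. This is not evidence that such a shift makes the system secure. A more dependable remedy is to authenticate ciphers before releasing any decrypted output.
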